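\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[The subspace code of size $333$ without a computer]{A computer-free
construction of a binary subspace code of size $\mathbf{333}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by hand the theorem of Heinlein, Kiermaier, Kurz, and Wassermann that
$\PG(6,2)$ contains a set of $333$ planes, no two sharing a line, whose
automorphism group is a Klein four-group. In particular, $A_2(7,4;3)\ge 333$.

Of these planes, $288$ form eight orbits of a group acting regularly on the
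complement of a hyperplane. The other $45$ lie in the hyperplane and come from
two formulas over $\F_4$ and two line spreads of $\PG(3,2)$.

\medskip
\noindent\textbf{Keywords:} Constant dimension codes, finite projective spaces,
regular groups, spreads.\\
\textbf{MSC:} 51E20; 05B40, 94B25
\end{abstract}

\maketitle

\section{Introduction}
Subspace codes were proposed by K\"otter and Kschischang \cite{KK} for error
correction in network coding. The codewords are subspaces of $\F_q^n$, and the
distance between $U$ and $U'$ is $\dim(U+U')-\dim(U\cap U')$. Let $A_q(n,d;k)$ be
the largest number of $k$-dimensional subspaces at pairwise distance at least
$d$. Thus $A_2(7,4;3)$ is the largest number of planes of $\PG(6,2)$ no two of
which share a line. It is at most $381$, with equality exactly if a binary
$q$-analog of the Fano plane exists.

Our subject is the result that gives the paper \cite{HKKW} of Heinlein,
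Kiermaier, Kurz, and Wassermann its title.

\begin{theorem}[{\cite[Theorem~2]{HKKW}}]\label{main}
There is an explicit set $C$ of $333$ planes of $\PG(6,2)$, any two of which have
at most one point in common, so that
\[A_2(7,4;3)\ge 333.\]
The full automorphism group of $C$ is a Klein four-group. In a suitable basis it
is the group $G_{4,6}$ of \cite{HKKW}.
\end{theorem}

In \cite{HKKW} the code is the output of an integer linear program. It is printed
as a list of $103$ orbit representatives, and to verify it one expands the orbits
and compares $2331$ lines. We replace this by four short lemmas and a table
showing that $18$ lines of $\PG(5,2)$ are pairwise disjoint. The code is due to
the authors of \cite{HKKW}: the construction below was extracted from their list,
although the proof makes no use of the list. What is new is the description and
the proof. The same paper contains a separate computational theorem restricting
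the automorphism groups of all codes of size at least $329$, which we neither use
nor reprove.

Section~\ref{sec_previous} recalls earlier constructions, and
Section~\ref{sec_prelim} sets up coordinates and a group of order $64$. The planes
outside and inside a fixed hyperplane are treated in Sections~\ref{sec_affine}
and~\ref{sec_hyperplane}, which together prove the bound. The automorphism group
is determined in Section~\ref{sec_aut} and identified with $G_{4,6}$ in the
appendix. Section~\ref{sec_conclusion} closes with a question.

\section{Previous work}\label{sec_previous}
The construction in \cite{KK} gives $256$ planes. Computer searches with
prescribed groups led to $304$ planes \cite{KoKu} and to $329$ planes \cite{BR}.
Liu and Honold \cite{LH} reached $329$ by modifying a lifted rank-metric code,
and Honold and Kiermaier \cite{HK} did so entirely by hand. We know of no earlier
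computer-free proof of a larger bound. The value $333$ is still quoted as the
record in \cite{Kurz}.

We borrow three ideas. Sorting lines and planes by their intersection with a
fixed solid is the approach of \cite{LH,HK}. Developing base blocks under a
regular group is Bose's method of differences \cite{Bose}; see \cite{BN} for its
use with subspaces. Finally, Zumbr\"agel \cite{Z} suggested looking for large
codes among packings of affine planes in which no two planes are parallel.

\section{Preliminaries}\label{sec_prelim}
Let $\F_4=\{0,1,\omega,\bar\omega\}$, and put
\[\bar x=x^2,\qquad \Tr x=x+\bar x,\qquad [x,y]=\Tr(x\bar y).\]
The form $[x,y]$ is $\F_2$-bilinear. It equals $1$ exactly if $x$ and $y$ are
distinct and nonzero. We work in the $7$-dimensional $\F_2$-space
\[V=\{(w,a,r,z)\mid w,a,z\in\F_4,\ r\in\F_2\}\]
and identify points with nonzero vectors. In explicit tuples the digits $2$ and
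$3$ stand for $\omega$ and $\bar\omega$; for example,
$0213=(0,\omega,1,\bar\omega)$. We fix a hyperplane, a solid, and a line:
\[H=\{w\in\F_2\},\qquad S=\{w\in\F_2,\ a=0\},\qquad L=\{w=a=r=0\}.\]
The $64$ points outside $H$ are called \emph{affine}. One of them is $o=2000$.

For $b,c,k\in\F_4$ define the following linear maps of $V$, where $t=\Tr w$:
\begin{align*}
n_{c,k}(w,a,r,z)&=(w,\ a,\ r+\Tr(cw)+[k,a],\ z+kw+ca+\bar k\bar a),\\
\tau_b(w,a,r,z)&=(w+[a,b]+tb\bar b,\ a+tb,\ r,\ z+rb+t\Tr b),\\
\varphi(w,a,r,z)&=(\bar w,\bar a,r,\bar z).
\end{align*}
They preserve $H$, $S$, and $L$. Maps are composed from right to left.

\begin{lemma}\label{lem_group}
The maps $n_{c,k}\varphi^i\tau_b$ with $i\in\F_2$ and $\Tr c+\Tr b+i=0$ form a
group $G$ of order $64$, which acts regularly on the affine points. For
$p=(w,a,r,z)\in H$, the element $g_p\in G$ sending $o+p$ to $o$ has the
parameters
\begin{equation}\label{eq_gp}
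b=a,\quad i=w+a\bar a,\quad c=r+(i+\Tr a)\bar\omega,\quad
k=\bar\omega\,(z+ra+\Tr a)^{2^i}.
\end{equation}
\end{lemma}

\begin{proof}
The assignments $(c,k)\mapsto n_{c,k}$ and $b\mapsto\tau_b$ turn sums into
products. Moreover, $\varphi^2=1$, $\varphi\tau_b\varphi=\tau_{\bar b}$,
$\varphi n_{c,k}\varphi=n_{\bar c,\bar k}$, and
\[\tau_bn_{c,k}\tau_b=n_{c+[k,b]+b\bar b\Tr c,\ k+b\Tr c}.\]
For the last relation, note that its left side fixes $w$ and $a$, adds
\[\rho=\Tr(cw)+([a,b]+tb\bar b)\Tr c+[k,a+tb]\]
to $r$, and adds
$k(w+[a,b]+tb\bar b)+c(a+tb)+\bar k(\bar a+t\bar b)+\rho b$ to $z$. This agrees
with the right side because of the identities
\[k[a,b]+b[k,a]=a[k,b],\qquad b[x,b]=b\bar bx+\bar b\bar x,\qquad
t\bar c+\Tr(cw)=w\Tr c.\]
So the $128$ distinct maps $n_{c,k}\varphi^i\tau_b$ form a group on which
$\Tr c+\Tr b+i$ is a homomorphism onto $\F_2$, and $G$ is its kernel.

The parameters \eqref{eq_gp} define an element of $G$. Its factor
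$\varphi^i\tau_b$ sends $o+p$ to $(\omega,0,r,\omega k)$, which $n_{c,k}$ sends
to $o$. Hence $G$ is transitive, and therefore regular, on the affine points.
\end{proof}

\section{The 288 planes outside the hyperplane}\label{sec_affine}
Let $\ell_1,\dots,\ell_8$ be the lines of $H$ in the first column of
Table~\ref{tab}, and let $\cA$ be the union of the $G$-orbits of the eight planes
$\langle o,\ell_j\rangle$. For each point $p\in\ell_j$, the table gives the
parameters \eqref{eq_gp} and the images under $g_p$ of the three points of
$\ell_j$. For instance, the first row begins with
\[0113\overset{\tau_1}{\longmapsto}0112\overset{\varphi}{\longmapsto}0113
\overset{n_{\omega,\omega}}{\longmapsto}0102.\]

\begin{table}[ht]
\centering\small
$\begin{array}{c|c|c|c}
\ell_j & p & b\,i\,c\,k & g_p(\ell_j)\\\hline
\ell_1=\{0113,0211,0302\} & 0113 & 1122 & \{0102,1312,1210\}\\
 & 0211 & 2112 & \{1101,0300,1201\}\\
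 & 0302 & 3101 & \{1110,1300,0210\}\\\hline
\ell_2=\{0103,0212,0311\} & 0103 & 1131 & \{0100,1313,1213\}\\
 & 0212 & 2113 & \{1112,0310,1202\}\\
 & 0311 & 3111 & \{1103,1301,0202\}\\\hline
\ell_3=\{1002,0213,1211\} & 1002 & 0132 & \{1011,0301,1310\}\\
 & 0213 & 2110 & \{1003,0312,1311\}\\
 & 1211 & 2021 & \{1013,0201,1212\}\\\hline
\ell_4=\{1001,0110,1111\} & 1001,\ 0110 & 0133,\ 1123 & \{1012,0101,1113\}\\
 & 1111 & 1010 & \ell_4\\\hline
\ell_5=\{0002,1100,1102\} & \text{all three} & 0001,\ 1000,\ 1001 & \ell_5\\
\ell_6=\{0003,1200,1203\} & \text{all three} & 0002,\ 2033,\ 2031 & \ell_6\\
\ell_7=\{0001,1302,1303\} & \text{all three} & 0003,\ 3032,\ 3031 & \ell_7\\
\ell_8=\{0010,1000,1010\} & \text{all three} & 0010,\ 0130,\ 0120 & \ell_8
\end{array}$
\medskip
\caption{The eight base lines and their images.}\label{tab}
\end{table}

Let $\cL$ be the set of the $18$ lines in the table. They are pairwise disjoint,
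and the nine points of $H$ that they miss are
\begin{equation}\label{eq_holes}
0011,\ 0012,\ 0013;\qquad 0111,\ 0112;\qquad 0200,\ 0203;\qquad 0303,\ 0313.
\end{equation}

\begin{lemma}\label{lem_affine}
The set $\cA$ consists of $288$ planes, $18$ through each affine point. A line
not contained in $H$ lies in at most one of them.
\end{lemma}

\begin{proof}
The plane $g\langle o,\ell_j\rangle$ contains $o$ exactly if $g=1$ or $g=g_p$ with
$p\in\ell_j$. So the planes of $\cA$ through $o$ are the planes
$\langle o,\ell\rangle$ with $\ell\in\cL$, and any two of them meet only in $o$.
By transitivity the same holds at every affine point. Each plane has four affine
points, so $|\cA|=64\cdot18/4=288$.
\end{proof}

Each plane of $\cA$ meets $H$ in a line, its \emph{line at infinity}. To describe
these lines, note that the $256$ lines of $H$ disjoint from $S$ are the subspaces
\[\ell(W,R,M,N)=\{([W,a],\,a,\,[R,a],\,Ma+N\bar a)\mid a\in\F_4\},
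\qquad W,R,M,N\in\F_4.\]
To such a line we attach the value
\[Q=N+(W+1)(W+R)=N+WR+R+\Tr W.\]

\begin{lemma}\label{lem_infinity}
The planes of $\cA$ have distinct lines at infinity, namely the following lines
of~$H$:
\begin{enumerate}
\item[(a)] the $128$ lines disjoint from $S$ with $Q\notin\F_2$;
\item[(b)] the $96$ lines $\langle(1,0,s,x),(0,a,r,z)\rangle$ with $a\ne0$ and
$r\ne[x,a]$;
\item[(c)] the $48$ lines $\langle(0,0,0,x),(w,a,r,z)\rangle$ with $[x,a]=1$;
\item[(d)] the $16$ lines of $S$ disjoint from $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The list has $288=|\cA|$ members. So it suffices to show that each of them is
$G$-equivalent to a line of $\cL$.

(a) The map $\varphi$ conjugates the parameters $(W,R,M,N)$, while $\tau_b$ and
$n_{c,k}$ turn them into
\[(W+b,\,R,\,M+b\bar R,\,N+bR)\quad\text{and}\quad
(W,\,R+k+W\Tr c,\,M+c+k\bar W,\,N+\bar k+kW).\]
All three preserve $\Tr Q=\Tr(N+WR+R)$. Using in turn the elements
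$n_{b,0}\tau_b$, $n_{0,k}$, and $n_{1,0}$ of $G$, we reach $\ell(0,0,M,N)$ with
$M\in\{0,\bar\omega\}$ and $N\in\{\omega,\bar\omega\}$. A suitable
$n_{c,0}\varphi\in G$ reduces the case $N=\bar\omega$ to $N=\omega$. The two lines
that remain are $n_{0,\bar\omega}(\ell_1)$ and $n_{0,1}(\ell_2)$, since
$\ell_1=\ell(0,\bar\omega,\bar\omega,0)$ and $\ell_2=\ell(0,1,0,\bar\omega)$.

(b) Fix $a$. The map $n_{0,x}$ brings the line into the form
$\langle(1,0,s,0),(0,a,1,z)\rangle$, and $n_{1,0}$ then adds $a$ to $z$. So there
are at most four classes, labelled by $(s,e)$ with $e=[z,a]$. The set $\cL$
contains
\[\langle(1,0,0,a),(0,a,1,1+a)\rangle\quad\text{and}\quad
\langle(1,0,1,\omega a),(0,a,0,1)\rangle.\]
These lead to $(s,z)=(0,1)$ and $(1,1+\bar\omega a)$, hence to the two labels with
$s+e=[1,a]$. If $[a,b]=1$, then $n_{b,sb}\tau_b\in G$ changes the label $(s,e)$
into $(s+\Tr b,\,e+1+\Tr b)$. This gives the other two labels.

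(c) After applying $n_{\omega,0}\varphi$ if necessary, we have $x=\omega a$. The
elements $n_{x,0}\tau_x$, $n_{0,x}$, and $n_{1,0}$ of $G$ keep $x$ and $a$. The
first changes $w$, the second changes $r$ but not $w$, and the third only adds $a$
to $z$. So the eight lines with given $x$ and $a$ are equivalent, and one of them
is $\ell_5$, $\ell_6$, or~$\ell_7$.

(d) These are the lines
$n_{b,k}\tau_b(\ell_8)=\langle(0,0,1,b),(1,0,\Tr b,k)\rangle$.
\end{proof}

\section{The 45 planes inside the hyperplane}\label{sec_hyperplane}
For $x,M\in\F_4$ define the $32$ planes
\[X_{x,M}=\langle(1,0,1,x),\ \ell(0,x,M,x+1)\rangle,\qquad
Y_{x,M}=\langle(0,0,1,x),\ \ell(x+1,x+1,M,0)\rangle.\]
Each meets $S$ only in the displayed point, which we call its \emph{vertex}.

For $a\ne0$ let $H_a=\langle S,(0,a,0,0)\rangle$. The linear map
\[\pi_a\colon H_a\to\F_2^4,\qquad (w,ea,r,z)\mapsto(w,e,r,[z,a])\quad(e\in\F_2)\]
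has kernel $\langle(0,0,0,a)\rangle$. Each of the following two columns is a line
spread of $\PG(3,2)$, that is, a partition of the $15$ points into lines.
\[\begin{array}{c|c}
a=1 & a\in\{\omega,\bar\omega\}\\\hline
\{1000,0101,1101\} & \{1000,0100,1100\}\\
\{1001,0110,1111\} & \{1001,0110,1111\}\\
\{0010,1100,1110\} & \{0010,0101,0111\}\\
\{0011,0100,0111\} & \{0011,1101,1110\}\\
\{0001,1010,1011\} & \{0001,1010,1011\}
\end{array}\]
The preimages of these lines under the respective maps $\pi_a$ are the
\emph{spread planes}. The last row gives the same plane
$E=\{(w,0,w,z)\mid w\in\F_2,\ z\in\F_4\}\le S$ for all $a$, so there are
$3\cdot4+1=13$ spread planes.

\begin{lemma}\label{lem_inside}
No two of these $45$ planes share a line, and none of them contains a line listed
in Lemma~\ref{lem_infinity}.
\end{lemma}

\begin{proof}
The lines disjoint from $S$ in $X_{x,M}$ and in $Y_{x,M}$ are, respectively,
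\[\ell(u,\,x+u,\,M+x\bar u,\,x+1+xu)\quad\text{and}\quad
\ell(x+1,\,x+1+u,\,M+x\bar u,\,xu),\qquad u\in\F_4.\]
The former have $Q=1$ and the latter have $Q=0$, so none is of type (a). Such a
line determines the family and then $x$, $u$, and $M$, so it lies in only one of
the $32$ planes.

The other lines of these planes pass through the vertex. Two planes with the same
vertex meet nowhere else, since the vertex is not of the form $(0,0,0,(M+M')a)$.
A line of $X_{x,M}$ through the vertex is not of type (b), because its point with
$w=0$ has $r=[x,a]$. The vertex of $Y_{x,M}$ is on no line of type (b), and no
vertex is on a line of type (c). This settles the $32$ planes.

Two spread planes belonging to the same $a$ meet only in $(0,0,0,a)$. A spread
plane other than $E$ meets $S$ in a line, and meets $L$ exactly in $(0,0,0,a)$.
Since $H_a\cap H_{a'}=S$ for $a\ne a'$, no two spread planes share a line.

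Finally, let $\ell$ be a line of a spread plane. If $\ell\le S$, then $\ell$ meets
$L$, so it is not of type (d), and it lies in none of the $32$ planes. Otherwise
$\ell$ meets $S$ in a single point $P$, and there are three cases.
\begin{itemize}
\item $P=(0,0,0,a)$. This is not a vertex, and $\ell$ is not of type (c) since
$[a,a]=0$.
\item $P=(1,0,0,x)$, from the first two rows. This is not a vertex. The spreads
show that the point of $\ell$ with $w=0$ has $r=[x,a]$, so $\ell$ is not of
type~(b).
\item $P=(0,0,1,x)$, from the next two rows. Then $\ell$ is not listed in
Lemma~\ref{lem_infinity}. The spreads show that its points outside $S$ have
$w=[x+1,a]+1$, whereas those of $Y_{x,M}$ have $w=[x+1,a]$.\qedhere
\end{itemize}
\end{proof}

Let $C$ consist of $\cA$ and these $45$ planes. By
Lemmas~\ref{lem_affine}--\ref{lem_inside}, it has $288+45=333$ members and covers
no line twice. This proves $A_2(7,4;3)\ge333$.

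\section{The automorphism group}\label{sec_aut}
Here $\Aut(C)$ is the stabilizer of $C$ in $\operatorname{GL}(V)$.

\begin{lemma}\label{lem_inG}
$\Aut(C)\le G$.
\end{lemma}

\begin{proof}
A point of $H\setminus S$ lies on four lines disjoint from $S$ for each value of
$Q$. It therefore lies on $8+4+2=14$ lines of types (a), (b), (c), on four of the
$32$ planes, and on one spread plane. This makes $19$ planes of $C$, against $18$
for an affine point. A linear map that moves $H$ sends $32>|S|$ affine points into
$H$, so $\Aut(C)$ preserves $H$, and hence $\cA$. It also preserves $S$, whose
points lie on $16$ or $4$ planes of $\cA$ rather than $14$. By
Lemma~\ref{lem_group} it now suffices to show that a map
$\delta\in\operatorname{GL}(V)$ preserving $o$, $H$, $S$, and $\cA$ is the
identity.

Such a map permutes $\cL$. So it permutes the four sets in \eqref{eq_holes}, which
lie in the four cosets $a=0,1,\omega,\bar\omega$ of $S$ and have the sums $0010$,
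$0003$, $0003$, $0010$. Hence $\delta$ fixes $0010$, $0003$, and the coset
$a=\bar\omega$. It also preserves $L$, whose points are the differences within the
first set. The line of $\cL$ through $0003$ is $\ell_6$, so the coset $a=\omega$
is fixed as well, and thus all four are. The lines $\ell_5$ and $\ell_7$ then show
that $0002$ and $0001$ are fixed.

Therefore $f=\delta+1$ vanishes on $\langle0010,L\rangle$. From $\ell_8$,
$\ell_5$, and the three pairs in \eqref{eq_holes} we get
\[f(1000),\,f(0300)\in\langle0010\rangle,\qquad f(1100)\in\langle0002\rangle,
\qquad f(0100),\,f(0200)\in\langle0003\rangle.\]
The vectors $0010$, $0002$, $0003$ are independent, so the three terms of
$f(1000)+f(1100)+f(0100)=0$ vanish. Then $f(0200)=f(0300)$, and these vanish too.
Together with $f(o)=0$ this gives $f=0$.
\end{proof}

\begin{lemma}\label{lem_aut}
$\Aut(C)$ is the Klein four-group $\langle\tau_1,n_{1,0}\rangle$.
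\end{lemma}

\begin{proof}
The maps $\varphi$, $n_{1,0}$, and $\tau_b$ permute the spread planes. Indeed,
$\pi_{\bar a}\varphi=\pi_a=\pi_an_{1,0}$, and $\tau_b$ induces on $\F_2^4$ either
the identity or $(w,e,r,j)\mapsto(w+e,e,r,j+r)$, which preserves both spreads.
Further, $n_{1,0}$ adds $1$ to $M$, and $\tau_b$ adds $\Tr b$ to $Q$. It follows
that $n_{1,0}$ and $\tau_1$ permute the $32$ planes, the latter replacing $x$ by
$x+1$ in each family. They are commuting involutions in $G$, so they generate a
four-group in $\Aut(C)$.

Conversely, let $\gamma=n_{c,k}\varphi^i\tau_b\in G$ preserve $C$. The spread
planes are the planes of $C$ in $H$ that meet $L$. So they are permuted by
$\gamma$, and hence by $n_{c,k}$. Only $E$ lies in $S$, so it is fixed, which
forces $c\in\F_2$. Thus $n_{0,k}$ permutes the spread planes. If $k\ne0$, choose
$a\notin\{0,1,k\}$. Via $\pi_a$, the map $n_{0,k}$ fixes $0010$ and sends $0101$
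to $0110$, so it does not preserve the spread. Hence $k=0$.

Since $\gamma\in G$, we have $i=\Tr b$. If $i=1$, then $\gamma$ replaces $Q$ by
$\bar Q+1$, and so it maps the planes $Y_{x,M}$ to planes $X_{x',M'}$. This is
impossible, because it maps the vertex $(0,0,1,x)$ to a point with $w=0$. So
$i=0$ and $b,c\in\F_2$.
\end{proof}

With the basis in Appendix~\ref{app}, this completes the proof of
Theorem~\ref{main}.

\section{Conclusions}\label{sec_conclusion}
The code of size $333$ has only four automorphisms, but removing the $45$ planes
in one hyperplane leaves a code with $64$. This is what makes a proof by hand
possible. It also suggests prescribing a group only for the planes outside a
hyperplane. In our code, $18$ planes pass through each affine point. A regular
group allowing $21$, with distinct lines at infinity, would give $336$ planes and
answer a question of Zumbr\"agel \cite{Z}. We do not know whether such a group
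exists.

\appendix
\section{The group $G_{4,6}$}\label{app}
Take the basis $0202$, $3102$, $1202$, $2003$, $2002$, $2100$, $1313$ of $V$, and
write the images of the basis vectors as rows. Then $\tau_1$ and $n_{1,0}\tau_1$
have the matrices
\[
\left(\begin{smallmatrix}
0&0&1&0&0&0&0\\
0&0&0&0&1&0&0\\
1&0&0&0&0&0&0\\
0&1&0&1&1&0&0\\
0&1&0&0&0&0&0\\
0&1&0&0&1&1&0\\
1&0&1&1&1&0&1
\end{smallmatrix}\right)
\qquad\text{and}\qquad
\left(\begin{smallmatrix}
1&1&0&0&0&1&0\\
1&1&0&1&1&0&1\\
0&1&1&0&0&1&0\\
1&0&0&1&0&0&1\\
1&0&0&0&1&0&1\\
1&0&0&1&1&1&1\\
0&1&0&0&0&1&1
\end{smallmatrix}\right),
\]
which are the generators of $G_{4,6}$ in \cite[Appendix~B]{HKKW}.

\end{document}
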